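# A conformal-mapping proof of the singular value asymptotics for the truncated Hilbert transform with overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alaifari, Defrise and Katsevich found the rates at which the singular values of the truncated Hilbert transform with overlap tend to 0 and to 1. Their proof matches WKB and Bessel approximations. We give a short proof that uses only textbook complex analysis. Each singular value is determined exactly by the conformal modulus of an explicit, nearly rectangular domain, and the theorem follows from the height and the area of that domain. The argument also improves the relative error from $O(n^{-1/2+\delta})$ to $O(1/n)$ and gives explicit bounds for every $n\ge1$.

## 1. Introduction

Fix real numbers $a_1<a_2<a_3<a_4$ and let
$$Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)}{y-x}\,dy .$$
The truncated Hilbert transform with overlap, $H_T:L^2(a_2,a_4)\to L^2(a_1,a_3)$, sends $f$ to the restriction of $Hf$. A number $\sigma\ge0$ is a *singular value* if $\sigma^2$ is an eigenvalue of $H_T^*H_T$. Put
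$$P(x)=\prod_{j=1}^4(x-a_j),\qquad m=\frac14\sum_{j=1}^4a_j,\qquad Lf=(Pf')'+2(x-m)^2f,$$
$$K_-=\int_{a_1}^{a_2}\frac{dx}{\sqrt{-P}},\qquad K_+=\int_{a_2}^{a_3}\frac{dx}{\sqrt P},\qquad \alpha=\frac{\pi K_+}{K_-},\qquad \tilde\alpha=\frac{\pi K_-}{K_+}.$$

### Known results

Katsevich [7] found that $L$ commutes with certain finite Hilbert transforms. Alaifari and Katsevich [4] proved that $H_T^*H_T$ has an orthonormal basis of eigenfunctions $f_n$, that $Lf_n=\lambda_nf_n$, and that the singular values accumulate at 0 and 1.

The main theorem of Alaifari, Defrise and Katsevich [2, Theorems 3 and 4 in the arXiv version] gives the rates. Fix a small $\delta>0$ and choose the labels so that $\sqrt{\lambda_n}=n\pi/K_-+O(n^{-1/2+\delta})$. Then, as $n\to+\infty$,
$$\sigma_n=2e^{-n\alpha}\bigl(1+O(n^{-1/2+\delta})\bigr),\qquad 1-\sigma_{-n}^2=4e^{-2n\tilde\alpha}\bigl(1+O(n^{-1/2+\delta})\bigr).\tag{1}$$

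Their proof uses the two-interval Sturm–Liouville theory of [4] and the uniform complex WKB and Bessel approximations of Katsevich and Tovbis [8]. It matches these approximations at the endpoints and then computes the norms of the singular functions asymptotically. I know of no other proof of (1) and no sharper version. The stability estimates of [3] take (1) as an input, and the Riemann–Hilbert analysis of [5] concerns sets with disjoint interiors.

### What is new

**Theorem.** *The singular values of $H_T$ are simple and form a strictly decreasing sequence $(\sigma_n)_{n\in\mathbb Z}$, which can be labelled so that the following hold.*

**(a)** *For every $n\ge1$,*
$$\sigma_n=\operatorname{sech}(n\alpha+\varepsilon_n),\qquad \sigma_{-n}=\tanh(n\tilde\alpha+\varepsilon_{-n}),\qquad 0\le\varepsilon_{\pm n}\le\frac1{2n}.$$

**(b)** *The corresponding eigenfunctions satisfy $Lf_n=\lambda_nf_n$ on $(a_2,a_3)\cup(a_3,a_4)$. The $\lambda_n$ with $n\le0$ are bounded above, and $\sqrt{\lambda_n}=n\pi/K_-+O(1/n)$ as $n\to+\infty$.*

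Part (a) gives both formulas in (1) with error $O(1/n)$. Part (b) is needed only to show that our labels are those of [2].

The proof uses no result from [2], [4] or [8]. It needs no self-adjoint extensions, WKB approximations, Bessel functions, matching or normalization. Part (a) rests on an exact description of the singular values (Proposition 3) and on one elementary estimate, (11). We do not discuss the pointwise asymptotics of the singular functions, which [2] also derives.

**Credit for ideas.** Studying an equation with four real singular points through circular quadrilaterals and Sturm oscillation goes back to Klein, Hilb and Smirnov; see Takhtajan's account [9]. In particular, the alternative in Lemma 2 belongs to that theory. Our domains are grafted quadrilaterals in the sense of [6], and length–area bounds for grafting appear in Tanigawa [10]. The symmetry $\sigma\leftrightarrow\sqrt{1-\sigma^2}$ is from [2, §6]. The new step is to identify the singular value with the width of such a domain. We prove everything that we use from these sources.

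## 2. A boundary problem

Indices $j$ are taken modulo 4. On the circle $\mathbb R\cup\{\infty\}$, let $I_j$ be the open arc from $a_j$ to $a_{j+1}$, so that $\infty\in I_4$. Let $J_j=I_{j-1}\cup\{a_j\}\cup I_j$. Then $H_T$ maps $L^2(J_3)$ to $L^2(J_2)$. Note that $P<0$ on $I_1\cup I_3$ and $P>0$ on $I_2\cup I_4$.

Let $H^2$ be the Hardy space of the upper half-plane $\mathbb C_+$. The Cauchy integral
$$\mathcal Cf(z)=\frac1\pi\int\frac{f(y)}{y-z}\,dy$$
is a bijection from real-valued $L^2(\mathbb R)$ onto $H^2$, and $\mathcal Cf$ has boundary values $Hf+if$. Also, $H$ is unitary and $H^*=-H$.

Since $H_T$ is a real operator, it suffices to consider real eigenfunctions $f$. If $\sigma=0$, then $\mathcal Cf$ vanishes on $I_1$. If $\sigma=1$, then $Hf=0$ off $J_2$, so $\mathcal Cf$ vanishes on $I_4$. Either case forces $f=0$. We may therefore write
$$\sigma=\operatorname{sech}s,\qquad s>0 .$$

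For real $f,g\in L^2(\mathbb R)$ put $F=\mathcal Cf=Hf+if$ and $G=-i\,\mathcal Cg=g+iH^*g$. The conditions $f\in L^2(J_3)$, $H_Tf=\sigma g$, $H_T^*g=\sigma f$ and $g\in L^2(J_2)$ say exactly that
$$\begin{aligned}&F\text{ is real on }J_1, &&F-\sigma G\text{ is imaginary on }J_2,\\ &G-\sigma F\text{ is real on }J_3, &&G\text{ is imaginary on }J_4.\end{aligned}\tag{2}$$

Define $U,V\in H^2$ by $F=e^sU+V$ and $G=U+e^sV$, and set
$$Z_j=U-p_jV,\qquad (p_1,p_2,p_3,p_4)=(-e^{-s},\,e^{-s},\,e^s,\,-e^s).$$
The four functions in (2) are $e^sZ_1$, $e^s(\tanh s)Z_2$, $-(\tanh s)Z_3$ and $Z_4$. So the real eigenfunctions for $\sigma$ correspond, linearly and bijectively, to the nonzero pairs $(U,V)\in H^2\times H^2$ such that
$$Z_j\text{ is real on }J_j\text{ for odd }j,\qquad Z_j\text{ is imaginary on }J_j\text{ for even }j.\tag{3}$$
We call such a pair a *solution*.

## 3. The ratio $U/V$

Given a solution, put
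$$\zeta=\frac UV,\qquad \eta_j=\frac1{\zeta-p_j}=\frac V{Z_j},\qquad c_j^\pm=\frac1{p_{j\pm1}-p_j},\qquad \beta_j=\frac{c_j^+-c_j^-}{\pi}.$$
These ratios make sense. If $V\equiv0$ or $Z_j\equiv0$, then $Z_{j+1}$ and $Z_{j+2}$ are real multiples of each other. By (3) both then vanish on $I_{j+1}$, so $U=V=0$. Since $p_4<p_1<p_2<p_3$, every $\beta_j$ is positive.

Let $C_j$ be the circle whose diameter joins $p_j$ and $p_{j+1}$. Thus $C_1$ and $C_3$ are the circles $|\zeta|=e^{-s}$ and $|\zeta|=e^s$. The circles $C_2$ and $C_4$ lie between them and touch both.

**Lemma 1.** *There is a real $\kappa\neq0$ such that*
$$U'V-UV'=i\kappa/P.\tag{4}$$
*Moreover $\zeta(z)\to p_j$ as $z\to a_j$. As $z$ runs through $I_j$, the point $\zeta(z)$ moves strictly monotonically along $C_j$. It first traverses the upper semicircle from $p_j$ to $p_{j+1}$, and then makes a finite number $N_j\ge0$ of full turns.*

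*Proof.* An $H^2$ function is the Cauchy integral of its imaginary part. So by (3), $Z_j$ continues analytically across $J_j$, and $Z_1,Z_4$ vanish at $\infty$. Hence $U$ and $V$ continue across every $I_j$ and vanish at $\infty$.

Let $\omega=1$ for odd $j$ and $\omega=i$ for even $j$. From $V=c_j^\pm(Z_j-Z_{j\pm1})$ and (3),
$$\operatorname{Re}(\omega V)=c_j^-\,\omega Z_j\ \text{ on }I_{j-1},\qquad \operatorname{Re}(\omega V)=c_j^+\,\omega Z_j\ \text{ on }I_j .$$
Insert this in $\omega V=-i\,\mathcal C(\operatorname{Re}\omega V)$. Since $(Z_j(y)-Z_j(z))/(y-z)$ is analytic for $y,z$ near $a_j$, we get
$$V=i\beta_jZ_j\log(z-a_j)+A_j,\qquad A_j\text{ analytic at }a_j.\tag{5}$$

Let $W=U'V-UV'=Z_j'V-Z_jV'$. It is a real multiple of the Wronskian of $Z_j$ and $Z_{j+1}$, so it is imaginary on $I_j$. It is $O(z^{-4})$ at infinity. Near $a_j$, (5) gives
$$W=-\frac{i\beta_jZ_j^2}{z-a_j}+Z_j'A_j-Z_jA_j' .$$
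By reflection and Liouville's theorem, $PW$ is an imaginary constant $i\kappa$. By (5), $V/Z_j$ is not constant, so $\kappa\ne0$. This proves (4).

Since $W$ has a pole at $a_j$, we have $Z_j(a_j)\ne0$. Dividing (5) by $Z_j$ gives
$$\eta_j=i\beta_j\log(z-a_j)+(\text{a function analytic at }a_j).\tag{6}$$
So $\operatorname{Im}\eta_j\to-\infty$ as $z\to a_j$. Therefore $\zeta\to p_j$, and $\operatorname{Im}\zeta>0$ near $a_j$.

On $I_j$ the quotient $(\zeta-p_j)/(\zeta-p_{j+1})=Z_j/Z_{j+1}$ is imaginary, so $\zeta\in C_j$. The motion is strictly monotone because $\zeta'=i\kappa/(PV^2)\neq0$. This also holds at $\infty$ in the coordinate $1/z$, since $V=O(1/z)$ keeps $z^2\zeta'$ away from 0. The number of turns is finite because $\zeta$ is continuous on $\overline{I_j}$. ∎

Note that $N_j$ is the number of zeros of $Z_j/Z_{j+1}$ in $I_j$.

### Two symmetries

For real $b$, the map $SY(z)=z^{-1}Y(b-1/z)$ is unitary on $H^2$. It preserves real and imaginary boundary values, and it moves the boundary point $x$ to $1/(b-x)$.

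**(S1)** Take $b<a_1$. Then $S$ turns a solution into a solution for the increasing points $1/(b-a_j)$, with the same $\sigma$ and the same $N_j$. As $b\uparrow a_1$, the first point tends to $-\infty$ and the others stay bounded. So we can arrange that $m<a_2$.

**(S2)** Take $b\in I_1$. The points $\tilde a_j=1/(b-a_{j+1})$, $j=1,\dots,4$, are increasing. Put
$$\tilde\sigma=\sqrt{1-\sigma^2},\qquad \tilde F=iS(F-\sigma G),\qquad \tilde G=i\tilde\sigma SF .$$
Then $\tilde F-\tilde\sigma\tilde G=-i\sigma S(G-\sigma F)$ and $\tilde G-\tilde\sigma\tilde F=i\sigma\tilde\sigma SG$. Thus each $\tilde Z_j$ is a nonzero real multiple of $iSZ_{j+1}$. This gives a linear bijection from the solutions for $(a_j;\sigma)$ to those for $(\tilde a_j;\tilde\sigma)$, and $\tilde N_j=N_{j+1}$.

**Lemma 2.** *For each solution there is a real $\lambda$ with $LU=\lambda U$ and $LV=\lambda V$. Moreover, $N_2=N_4=0$ or $N_1=N_3=0$.*

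*Proof.* By (4), $(PU')'/U=(PV')'/V$. Call this function $-Q$. Then every linear combination $Y$ of $U$ and $V$ satisfies
$$(PY')'+QY=0.\tag{7}$$
By (4), $U$ and $V$ have no common finite zero, and we saw that $Z_j(a_j)\neq0$. Taking for $Y$ a suitable $Z_j$, we see that $Q$ is analytic on $\mathbb C_+\cup\mathbb R$ and real on $\mathbb R$.

Again by (4), some $Y$ has an expansion $z^{-1}+dz^{-2}+\cdots$ at infinity. Substituting it in (7) gives $Q=2z^2-4mz+O(1)$. By reflection and Liouville's theorem, $Q=2(z-m)^2-\lambda$ with $\lambda$ real.

If the second claim fails, two cyclically consecutive $N_j$ are positive. Using (S2) repeatedly and then (S1), we may assume that $N_2,N_3\ge1$ and $m<a_2$. The real function $Y=Z_3$, which is analytic on $(a_2,a_4)$, then vanishes at some $x_-\in I_2$ and some $x_+\in I_3$. Multiply (7) by $Y$ and integrate by parts, using $P(a_3)=0$:
$$\int_{x_-}^{a_3}QY^2=\int_{x_-}^{a_3}P\,Y'^2>0,\qquad \int_{a_3}^{x_+}QY^2=\int_{a_3}^{x_+}P\,Y'^2<0.\tag{8}$$
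This is impossible, because $Q$ is increasing on $(a_2,a_4)$. ∎

## 4. Solutions are conformal maps

For $s>0$ and an integer $n\ge0$, define
$$\Omega_{n,s}=\bigl\{x+iy:\ |x|<s,\ \ \theta(x)<y<(2n+1)\pi-\theta(x)\bigr\},\qquad \theta(x)=\arccos\frac{\cosh x}{\cosh s}.$$
For large $s$ this is nearly a $2s\times2n\pi$ rectangle, with a cusp protruding at each corner.

The exponential maps the left, bottom, right and top sides of $\Omega_{n,s}$ into $C_1,C_2,C_3,C_4$ respectively. Indeed, $C_2$ and $C_4$ are given by $|\zeta|^2+1=\pm2\cosh s\,\operatorname{Re}\zeta$. For $\zeta=e^{x+iy}$ this reads $\cos y=\pm\cosh x/\cosh s$.

**Proposition 3.** *The following are equivalent.*

1. *There is a solution for $\sigma=\operatorname{sech}s$ with $N_2=N_4=0$ and $N_3=n$.*
2. *There is a conformal map $\phi$ of $\mathbb C_+$ onto $\Omega_{n,s}$ that takes $I_1,I_2,I_3,I_4$ to the left, bottom, right and top sides.*

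*In this case $\zeta=e^\phi$, $N_1=n$, and the solution in 1 is unique up to a real factor.*

*Proof.* **1 ⇒ 2.** We first show that $\zeta$ has no zeros or poles. Let
$$h(z)=\kappa\,(z-a_1)(a_3-z)\,U(z)V(z).$$
By (4), $\zeta'/\zeta=i\kappa/(PUV)$. Hence, on the real line,
$$\operatorname{Im}h=(x-a_1)(a_3-x)\,P\,|UV|^2\,\frac{d}{dx}\log|\zeta| .$$
By Lemma 1, $|\zeta|$ is constant on $I_1$ and $I_3$, increases on $I_2$, and decreases on $I_4$. So $\operatorname{Im}h\ge0$ on $\mathbb R$, and it is not identically zero. The function $h$ is bounded at infinity and is $O(\log^2|z-a_j|)$ at $a_j$, so it is the Poisson integral of its boundary values. Therefore $\operatorname{Im}h>0$ in $\mathbb C_+$, and $UV\ne0$ there.

Thus $\phi=\log\zeta$ is holomorphic in $\mathbb C_+$ and continuous on its closure, including $\infty$. Choose the branch with $\phi(a_2)=-s$. Lemma 1 determines its boundary values:

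- On $I_2$ it follows the curve $y=\theta(x)$ from $-s$ to $s$.
- On $I_3$ it rises vertically to $s+(2n+1)\pi i$.
- On $I_4$ it follows $y=(2n+1)\pi-\theta(x)$ to $-s+(2n+1)\pi i$.
- On $I_1$ it returns monotonically along $x=-s$ to $-s$. In particular $N_1=n$.

So $\phi$ maps the boundary homeomorphically onto $\partial\Omega_{n,s}$. By the argument principle, it maps $\mathbb C_+$ conformally onto $\Omega_{n,s}$.

**Uniqueness.** The map in 2 is unique, so $\zeta$ is determined. Then $V^2=i\kappa/(P\zeta')$ determines $(U,V)$ up to a constant factor, which is real by (3).

**2 ⇒ 1.** Put $\zeta=e^\phi$ and $\eta_j=1/(\zeta-p_j)$. The map $\phi$ is continuous up to the boundary by Carathéodory's theorem. The open sides of $\Omega_{n,s}$ are analytic arcs, so $\zeta$ continues across each $I_j$ as a locally injective function, also at $\infty$.

Near $a_j$, the values of $\zeta$ lie between the tangent circles $C_{j-1}$ and $C_j$. The inversion $1/(\zeta-p_j)$ maps the region between these circles onto the strip $c_j^-<\operatorname{Re}\eta<c_j^+$. Hence the real part of $\eta_j-i\beta_j\log(z-a_j)$ is bounded near $a_j$, and it equals $c_j^+$ on the real axis on both sides of $a_j$. Reflection and the removable singularity theorem for bounded harmonic functions now give (6).

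Define
$$V=\Bigl(\frac{i}{P\zeta'}\Bigr)^{1/2},\qquad U=\zeta V .$$
These functions are analytic in $\mathbb C_+$ and across each $I_j$. At $\infty$ they are analytic and vanish, since $P\zeta'$ has a double pole there. Moreover
$$Z_j^2=(\zeta-p_j)^2V^2=\frac{-i}{P\eta_j'} .$$
Near $a_j$ the right side is real on the real axis. By (6) it is analytic at $a_j$, with value $-1/(\beta_jP'(a_j))$. This value is positive for odd $j$ and negative for even $j$. So $Z_j$ is analytic at $a_j$ and satisfies (3) near $a_j$. By analytic continuation it satisfies (3) on all of $J_j$.

Finally, $V=\eta_jZ_j$ and $U=\zeta V$ grow at most logarithmically at $a_j$, so $U,V\in H^2$. Thus $(U,V)$ is a solution, and the shape of $\Omega_{n,s}$ gives $(N_1,N_2,N_3,N_4)=(n,0,n,0)$. ∎

## 5. Length and area: proof of part (a)

We recall the modulus of a quadrilateral [1, Chapter 4]. Take a Jordan domain with two disjoint closed boundary arcs, called left and right. Its *modulus* is the minimum of $\iint|\nabla u|^2$ over functions $u$ that are smooth inside, continuous on the closure, equal to 0 on the left arc and equal to 1 on the right arc. For a rectangle it is the height divided by the width, and the minimizer is linear. Two quadrilaterals are conformally equivalent exactly when their moduli agree.

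The Schwarz–Christoffel map
$$w(z)=\int_{a_2}^z\frac{dt}{\sqrt{P(t)}}\tag{9}$$
takes $\mathbb C_+$ onto the rectangle $R=(0,K_+)\times(0,K_-)$. It sends $I_1,\dots,I_4$ to the left, bottom, right and top sides. So condition 2 of Proposition 3 says that the modulus $E(n,s)$ of $\Omega_{n,s}$ equals $K_-/K_+=\pi/\alpha$.

For a positive continuous function $k$ on $[-1,1]$, let $E[k]$ be the modulus of $\{|x|<1,\ |y|<k(x)\}$. It has three elementary properties.

- If $k\le k_1$ and $k\not\equiv k_1$, then $E[k]<E[k_1]$. To see this, restrict the minimizer for $k_1$, whose gradient vanishes nowhere.
- If $t\ge1$, then $E[tk]\le tE[k]$. To see this, use $u(x,y/t)$, where $u$ is the minimizer for $k$.
- The inscribed rectangle and the test function $u=(x+1)/2$ give
$$\min k\le E[k]\le\frac12\int_{-1}^1k .\tag{10}$$

After a translation and a dilation by $1/s$, we have $E(n,s)=E[k_{n,s}]$, where
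$$k_{n,s}(x)=\frac1s\Bigl(n\pi+\arcsin\frac{\cosh sx}{\cosh s}\Bigr).$$
This function increases strictly with $n$. It decreases strictly with $s$, because $x\tanh sx\le\tanh s$ for $|x|\le1$. By the first two properties, $E(n,s)$ is strictly increasing in $n$, and it is strictly decreasing and continuous in $s$. Since $\arcsin t\le\pi t/2$ on $[0,1]$, (10) gives
$$\frac{n\pi+\arcsin(\operatorname{sech}s)}{s}\ \le\ E(n,s)\ \le\ \frac{n\pi}{s}+\frac{\pi}{2s^2}.\tag{11}$$

In particular, $E(n,s)$ decreases from $\infty$ to 0 as $s$ runs from 0 to $\infty$. So for each $n\ge0$ there is exactly one $s_n$ with $E(n,s_n)=\pi/\alpha$, and $s_0<s_1<\cdots$. For $n\ge1$, (11) yields
$$n\alpha\ \le\ s_n\ \le\ n\alpha+\frac{\alpha}{2s_n}\ \le\ n\alpha+\frac1{2n}.\tag{12}$$

By Proposition 3, the solutions with $N_2=N_4=0$ occur exactly at $\sigma=\operatorname{sech}s_n$, $n\ge0$. There is one for each $n$, up to a real factor.

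Apply (S2) to the solutions with $N_1=N_3=0$. It exchanges the two pairs of opposite sides, so it inverts the modulus and replaces $\alpha$ by $\tilde\alpha$. These solutions therefore occur exactly at $\sqrt{1-\sigma^2}=\operatorname{sech}\tilde s_n$, that is, at $\sigma=\tanh\tilde s_n$, again with one for each $n\ge0$. The $\tilde s_n$ increase strictly and satisfy (12) with $\tilde\alpha$ in place of $\alpha$.

By Lemma 2 there are no other solutions. The member $n=0$ of the first family has all $N_j=0$, so it is also the member $n=0$ of the second family. The complete list of singular values is therefore
$$\cdots>\tanh\tilde s_2>\tanh\tilde s_1>\tanh\tilde s_0=\operatorname{sech}s_0>\operatorname{sech}s_1>\operatorname{sech}s_2>\cdots,$$
and each is simple. Set $\sigma_n=\operatorname{sech}s_n$ and $\sigma_{-n}=\tanh\tilde s_n$. Then (12) is part (a). ∎

## 6. The labels: proof of part (b)

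Since $f=\operatorname{Im}F$, Lemma 2 gives $Lf_n=\lambda_nf_n$. If $n<0$, then $N_2\ge1$. The first inequality in (8) then shows that $Q=2(x-m)^2-\lambda_n$ is positive somewhere on $I_2$. So these $\lambda_n$ are bounded above.

Now let $n\to+\infty$. Let $\Phi:R\to\Omega_{n,s_n}$ be the map $\phi$ written in the coordinate (9), and put
$$\nu=2\pi n/K_-,\qquad \Psi(w)=\Phi(w)-\nu w-i\pi/2 .$$
Then $\operatorname{Re}\Psi$ is constant on each vertical side of $R$, and $|\operatorname{Im}\Psi|\le\pi/2$ on the horizontal sides. Repeated reflection extends $\operatorname{Im}\Psi$ to a periodic harmonic function on the strip $0<\operatorname{Im}w<K_-$, continuous up to the boundary. By the maximum principle it is bounded by $\pi/2$. Interior derivative estimates now give, uniformly on the midline $\gamma=[0,K_+]+iK_-/2$,
$$\Phi'=\nu+O(1),\qquad \Phi''=O(1),\qquad \Phi'''=O(1).\tag{13}$$

Write $\{\zeta,z\}=\zeta'''/\zeta'-\frac32(\zeta''/\zeta')^2$ for the Schwarzian derivative. A ratio of two solutions of (7) satisfies
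$$\{\zeta,z\}=2Q/P-(P'/P)'-\tfrac12(P'/P)^2 .$$
Since $(dz/dw)^2=P$ and $\zeta=e^\Phi$, the chain rule gives
$$\{\Phi,w\}-\tfrac12\Phi'^2=P\,\{\zeta,z\}+\{z,w\}=-2\lambda_n+q(w).$$
Here $q$ does not depend on $n$. It is bounded on $\gamma$, because $z(\gamma)$ avoids $\infty$ and the points $a_j$.

By (13), $\{\Phi,w\}=O(1)$, so $\Phi'^2=4\lambda_n+O(1)$ on $\gamma$. As $\Phi'=\nu+O(1)$, it follows that $\lambda_n>0$ for large $n$ and that $\Phi'=2\sqrt{\lambda_n}+O(1/n)$ on $\gamma$. Integrating the real part along $\gamma$ gives
$$2s_n=2K_+\sqrt{\lambda_n}+O(1/n).$$
With (12), this is $\sqrt{\lambda_n}=n\pi/K_-+O(1/n)$. ∎

**A numerical check (not used in the proof).** For $(a_1,\dots,a_4)=(0,3,6,12)$ we have $\alpha\approx3.6762$ and $\tilde\alpha\approx2.6848$. The singular values computed in [2, Table 1] give $\varepsilon_1,\dots,\varepsilon_4\approx0.24,\ 0.12,\ 0.08,\ 0.06$ and $\varepsilon_{-1}\approx0.24$, in agreement with part (a).
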